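# All-order post-Minkowskian expansion of the prompt response in a Schwarzschild background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the prompt response of a Schwarzschild black hole at null infinity to all post-Minkowskian (PM) orders, for every multipole $\ell\ge2$ and both parities. The term of order $k$ is a finite combination of multiple polylogarithms of weight at most $k$, generated by an explicit recursion. We organize the series on the curved light cone, prove that it converges to the exact Green's function, and find its exact radius of convergence. With the standard tortoise coordinate, it converges until a time $2\pi M$ before the ringdown starts. A shift of that coordinate makes this gap arbitrarily small. The expansion therefore reaches every instant of the prompt response, for every source outside the bounce radius $r\simeq2.56M$. We give explicit formulas at first order for all $\ell$, and through third order for $\ell=2$.

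## I. Introduction

Gravitational waves from black hole binaries are understood analytically during the inspiral and the late ringdown, but much less well across the merger. Even for a test particle, this stage requires the Green's function (GF) of the black hole at early times.

Leaver [1] divided the Schwarzschild GF into a prompt response, quasinormal ringing and a tail. Consider an impulse at radius $r'$, and let $T$ be the retarded time elapsed at null infinity $\mathcal I^+$ since its first signal arrived. For $r_*'>0$, that is $r'\gtrsim2.56M$, the quasinormal-mode sum converges after the *bounce time* $T=2r_*'$ [2,3]. The prompt response is the GF in the window $0<T<2r_*'$.

De Amicis and Cannizzaro [4] computed the contribution of the poles at $\omega=0$, a polynomial in $T$, through third PM order for the odd quadrupole. It dephases from the numerical GF as the source moves inwards, and the PM corrections do not help. They suggested that a resummation onto the curved light cone is needed.

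Su et al. [5] and Ma [6] found that a branch cut also contributes, and evaluated it numerically. Rosato and De Amicis [7] then obtained the zero-frequency singular terms of the odd quadrupole exactly in $r'$, together with a truncated small-frequency expansion of the cut. Their model is accurate for $r'\gtrsim50M$ and deteriorates for closer sources. These analytical models are truncations, with no error bound or proof of convergence.

In this work we solve the PM problem directly in the time domain, without separating pole from cut. We obtain:

1. every PM coefficient in closed form, for all $\ell\ge2$ and both parities;
2. convergence to the exact GF, with a geometric error bound;
3. the exact time at which convergence ends, which can be brought arbitrarily close to the bounce time.

Several ingredients have precedents. Time-domain series for retarded fields on Schwarzschild go back to Bardeen and Press [8], and Barack [9] iterated around the centrifugal potential in the tortoise coordinate. In the frequency domain, far-zone solutions are known to expand in iterated exponential integrals [10,11]. The convergence of the series that inverts the tortoise coordinate follows from work of Kalugin and Jeffrey [12] on the Lambert function. The singularity that limits our series is a complex-mass analogue of the bouncing singularity of Arnaudo and Withers [2].

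Section II sets up the problem, and Sec. III treats inverse-square potentials. Section IV derives the PM coefficients, and Sec. V determines where their sum converges. Section VI compares with Refs. [4,7], and Sec. VII concludes.

## II. Framework

We write
$$\sigma=2M,\qquad A=1-\frac{\sigma}{r},\qquad L=\ell(\ell+1),\qquad q=\frac{3}{L-2}\le\frac34 .$$
With $r_*=r+2M\log(r/2M-1)$, the retarded GF solves
$$\left[\partial_t^2-\partial_{r_*}^2+V\right]G=\delta(t-t')\,\delta(r_*-r_*'). \tag{1}$$
The odd (Regge–Wheeler) and even (Zerilli) potentials are
$$V^{o}=A\,\frac{Lr-3\sigma}{r^3},\qquad V^{e}=A\,\frac{Lr^3+3\sigma r^2+3q\sigma^2r+q^2\sigma^3}{r^3(r+q\sigma)^2}. \tag{2}$$

We leave the scale $\rho>0$ in the tortoise logarithm free:
$$x=r+\sigma\log\frac{r-\sigma}{\rho}. \tag{3}$$
At $\sigma=2M$ we have $x=r_*+2M\log(2M/\rho)$, so the exact GF does not depend on $\rho$.

For an observer at $(t,x)$, we label the source by the null coordinates
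$$\beta=\frac T2,\qquad \alpha=x'-\frac T2,\qquad T=(t-x)-(t'-x'). \tag{4}$$
Then $\alpha+\beta=x'$ and $dt'dx'=2\,d\alpha\,d\beta$. The past light cone of the observer is the region $\beta>0$, $\alpha<x$, and the GF for $V=0$ equals $1/2$ there.

Set $G=\tfrac12\Theta(T)K$, with $\Theta$ the step function. Duhamel's formula gives, for an observer at $\mathcal I^+$,
$$K(\alpha,\beta)=1-\int_\alpha^\infty d\alpha'\int_0^\beta d\beta'\;V(\alpha'+\beta')\,K(\alpha',\beta'). \tag{5}$$
For an observer at finite distance, the upper limit is $x$ instead of $\infty$. The $j$-th iterate is bounded by $\left(\beta\int_\alpha^\infty|V|\right)^j/j!$, uniformly in $x$, which justifies the limit. The same estimate shows that $K$ is the only bounded solution of $\partial_\alpha\partial_\beta K=VK$ that equals $1$ at $\beta=0$ and at $\alpha=\infty$.

We define the *PM series on the curved light cone* as the Taylor series of $K$ in $\sigma$ at fixed $T$, $x'$ and $\rho$:
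$$K=\sum_{k\ge0}\left(\frac{\sigma}{x'}\right)^k\mathcal K_k\!\left(\frac{T}{2x'},\Lambda\right),\qquad \Lambda=\log\frac{x'}{\rho}. \tag{6}$$
Every term starts at the exact arrival time. If we set $\rho=2M$ after expanding, this is a series in $2M/r_*'$ with logarithms $\log(r_*'/2M)$.

## III. Flat spacetime limit

For any function $F$ of $y=\beta/(\alpha+\beta)$,
$$\partial_\alpha\partial_\beta F=-\frac{\left[y(1-y)F'\right]'}{(\alpha+\beta)^2}. \tag{7}$$
Hence the potential $\nu(\nu+1)/x^2$ gives the Legendre function $K=P_\nu(1-2y)$ for $\alpha>0$. The case $\nu=\ell$ is the flat prompt response, and agrees with Ref. [4]. We need two further facts about inverse-square potentials.

The first is Riemann's formula [13]. If $V=\nu(\nu+1)/x^2+E(x)$, then for $\alpha>0$
$$K=P_\nu(1-2y)-\int_\alpha^\infty d\alpha'\int_0^\beta d\beta'\,P_\nu(1-2z)\,E(\alpha'+\beta')\,K(\alpha',\beta'), \tag{8}$$
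where
$$1-z=\frac{(\alpha+\beta')(\alpha'+\beta)}{(\alpha+\beta)(\alpha'+\beta')}.$$
It holds because the kernel $P_\nu(1-2z)$ solves the equation with $E=0$ in $(\alpha,\beta)$, and equals $1$ on $\alpha=\alpha'$ and on $\beta=\beta'$.

The second is a bound for any complex potential with $|V|\le C/x^2$ on $x\ge\alpha>0$. Its iterates in Eq. (5) are dominated by those of $-C/x^2$. By Eq. (7), the latter sum to $\sum_j c_jy^j$, with $c_0=1$ and $(j+1)^2c_{j+1}=[j(j+1)+C]c_j$. For $j\ge1$,
$$c_j=\frac Cj\prod_{i=1}^{j-1}\left(1+\frac{C}{i(i+1)}\right)\le\frac{Ce^C}{j}.$$
Summing over $j$,
$$|K(\alpha,\beta)|\le1+Ce^C\log\frac{\alpha+\beta}{\alpha}. \tag{9}$$

## IV. Schwarzschild: odd and even sectors

### A. Analyticity in the mass

For $x>\rho/e$, define $\theta(x)\in(0,\pi)$ and $R(x)$ by
$$x=\rho\,\frac{\theta}{\sin\theta}\,e^{-\theta\cot\theta},\qquad R(x)=\rho\,e^{-\theta\cot\theta}=x\,\frac{\sin\theta}{\theta}. \tag{10}$$
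Both increase strictly with $x$, and $R\sim x/\log(x/\rho)$ at large $x/\rho$.

Appendix A proves the following for $x\ge\rho/2$. The inverse $r(x;\sigma)$ of Eq. (3), and both potentials, are holomorphic in the disc $|\sigma|<R(x)$. Moreover, for each $\delta<1$,
$$|V(x;\sigma)|\le C_\delta/x^2\qquad\text{for }|\sigma|\le\delta R(x), \tag{11}$$
where $C_\delta$ depends only on $\delta$ and $\ell$.

Equation (5) involves the potential only at $x\ge\alpha$. For $\alpha>\rho/2$, its iterates are therefore holomorphic in $|\sigma|<R(\alpha)$, and their sum converges locally uniformly. Hence **$K$ is holomorphic in $|\sigma|<R(\alpha)$**. Differentiating Eq. (5) shows that $K$ is jointly smooth in $(\alpha,\beta,\sigma)$, since all $x$-derivatives of $V$ are $O(x^{-2})$.

We first compute the Taylor coefficients at fixed areal radius:
$$K\sim\sum_{k\ge0}\mu^kK_k(y),\qquad \mu=\frac{\sigma}{r'},\qquad y=\frac{T}{2r'} . \tag{12}$$
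The $K_k$ exist and are smooth on $[0,1)$, as follows by choosing $\rho<2r'-T$. They depend on $y$ alone, because for $\sigma>0$ the function $K$ is scale invariant and independent of $\rho$. Also $K_k(0)=\delta_{k0}$. In the next two subsections we drop the prime on $r'$.

### B. Computation of the odd coefficients

In the variables $(T,r)$, the equation $\partial_\alpha\partial_\beta K=V^oK$ reads $\mathcal DK=\sigma\,\mathcal EK$, where
$$\mathcal D=2\partial_T\partial_r+\partial_r^2-\frac{L}{r^2},\qquad \mathcal E=\partial_r\frac1r\partial_r-\frac{3}{r^3}.$$
Define
$$\mathcal LF=[y(1-y)F']'+LF,\qquad \mathcal SF=-y(yF)'+4\int_0^yF .$$
Direct differentiation of a function $F(T/2r)$ gives
$$\mathcal DF=-\frac{\mathcal LF}{r^2},\qquad \mathcal EF=\frac{y^2F''+3yF'-3F}{r^3}=-2\partial_T\frac{\mathcal SF}{r^2}.$$
Both $\mathcal D$ and $\mathcal E$ commute with $\partial_T$. Therefore
$$\sum_k\sigma^k(2\partial_T)^kF_k=\sum_k\mu^kF_k^{(k)}(y)$$
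solves the equation order by order, provided that
$$F_0=P\equiv P_\ell(1-2y),\qquad \mathcal LF_k=\mathcal SF_{k-1}. \tag{13}$$
Thus the same Legendre operator is inverted at every order.

Its second homogeneous solution is
$$Q=\frac P2\log\frac{1-y}{y}-Y,\qquad Y=\sum_{j=1}^{\ell}\frac1jP_{j-1}(1-2y)P_{\ell-j}(1-2y),$$
and $y(1-y)(PQ'-P'Q)=-1/2$. Variation of parameters, followed by one integration by parts, solves Eq. (13):
$$\boxed{\begin{aligned}
F_k&=P\int_0^y\frac{I_k(s)\,ds}{s(1-s)}+2\,(YI_k-PJ_k),\\
I_k&=\int_0^yP\,\mathcal SF_{k-1},\qquad J_k=\int_0^yY\,\mathcal SF_{k-1}.
\end{aligned}} \tag{14}$$
By induction, $F_k$ is analytic in $|y|<1$ and is $O(y^{2k})$. In particular $F_k^{(k)}(0)=\delta_{k0}$.

We now show that these are the true coefficients. Suppose they agree below order $k$. Then $h=K_k^o-F_k^{(k)}$ obeys $\mathcal D(r^{-k}h)=0$, that is
$$y(1-y)h''+(k+1)(1-2y)h'+[L-k(k+1)]h=0 .$$
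The exponents at $y=0$ are $0$ and $-k$, so a solution that is continuous and vanishes there is identically zero. Hence
$$\boxed{K_k^o=\frac{d^kF_k}{dy^k}.} \tag{15}$$

The integrals in Eq. (14) can all be done in terms of the multiple polylogarithms [14]
$$\mathrm{Li}_{n_1\dots n_d}(y)=\sum_{j_1>\dots>j_d\ge1}\frac{y^{j_1}}{j_1^{n_1}\cdots j_d^{n_d}},$$
of weight $n_1+\dots+n_d$. We count the constant $1$ as weight zero. Differentiation lowers the weight by one and produces a factor $1/y$ or $1/(1-y)$.

Let $\mathcal H_n$ be the span of the polylogarithms of weight at most $n$, with coefficients in $\mathbb Q[y,1/(1-y)]$. Let $\mathcal F_n\subset\mathcal H_n$ consist of the combinations whose weight-$n$ coefficients are polynomials. Then
$$y\partial_y\mathcal F_n\subset\mathcal F_n,\qquad \int_0^y\mathcal F_n\subset\mathcal F_n,\qquad \int_0^y\frac{h(s)}{s}ds\in\mathcal F_{n+1}\ \text{ if }h\in\mathcal H_n,\ h(0)=0. \tag{16}$$

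The first inclusion is immediate. The other two follow together, by induction on $n$, after splitting the coefficients into partial fractions:

- A simple pole at $0$ or $1$ integrates to a polylogarithm of one higher weight, with constant coefficient. No $\log y$ appears, because $h(0)=0$.
- Any other term is $y^j$ or $(1-y)^{-j-2}$, with $j\ge0$, times a polylogarithm. Integrate by parts, using the primitive of the rational factor that vanishes at $0$. This primitive cancels any $1/y$ from the derivative. The new integrand lies in $\mathcal H_{n-1}$, so its integral lies in $\mathcal F_n$ by induction.

If $F_{k-1}\in\mathcal F_{k-1}$, then Eq. (16) gives $\mathcal SF_{k-1},I_k,J_k\in\mathcal F_{k-1}$, and hence $F_k\in\mathcal F_k$. Since $F_0\in\mathcal F_0$, this holds for all $k$. The argument is also a finite algorithm for computing $F_k$.

At first order, for every $\ell$,
$$F_1=\tfrac12P_\ell\log(1-y)-b_{\ell+1}(P_{\ell+1}-P_\ell)-b_\ell(P_{\ell-1}-P_\ell),\qquad b_j=\frac{j^2-4}{4j(2\ell+1)}, \tag{17}$$
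with all Legendre polynomials evaluated at $1-2y$. To check this, use $\mathcal L[P\log(1-y)]=-2yP'-P$ and
$$\mathcal SP=-yP'-\frac P2+\frac{[(\ell+1)^2-4]P_{\ell+1}-(\ell^2-4)P_{\ell-1}}{2(2\ell+1)}.$$
Appendix B lists the next two orders for $\ell=2$.

### C. Computation of the even coefficients

The potentials (2) satisfy Chandrasekhar's identity [15]
$$V^{e/o}=W^2\pm\frac{dW}{dx}-\Omega^2,\qquad W=\Omega+\frac{q\sigma A}{r(r+q\sigma)},\qquad \Omega=\frac{L}{2q\sigma}.$$
So $\partial_{x'}+W$ maps odd solutions to even ones. For $\sigma>0$, consider
$$\Delta=(\Omega-\partial_{t'})K^e-(\partial_{x'}+W)K^o .$$
It solves the even equation. By Eq. (5), it is bounded and vanishes as $\alpha\to\infty$. On $\beta=0$ it equals
$$\Omega-W-\tfrac12\int_{x'}^\infty(V^e-V^o)\,dx=0 .$$
Uniqueness gives $\Delta=0$. In the variables $(y,\mu)$ this reads
$$\boxed{\left(1+\frac{q\mu}{L}\partial_y\right)(K^e-K^o)=\frac{2q\mu(1-\mu)}{L}\left[\frac{q\mu}{1+q\mu}-y\partial_y-\mu\partial_\mu\right]K^o.} \tag{18}$$
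Matching powers of $\mu$ gives each $K_k^e$ from $K_0^o,\dots,K_k^o$ with no further integration, so the weight does not increase. For example, $K_1^e=K_1^o-(2q/L)\,yP'$.

### D. Prompt response expression on the curved light cone

Lagrange inversion of Eq. (3), with $\epsilon=\sigma/x'$, gives
$$\begin{aligned}
r'&=x'+\sigma+\sum_{j\ge1}\frac{(-\sigma)^j}{j!}\,\partial_{x'}^{\,j-1}(1+\Lambda)^j\\
&=x'\left[1-\epsilon\Lambda+\epsilon^2(\Lambda+1)+\tfrac12\epsilon^3(\Lambda^2-1)+\dots\right].
\end{aligned}$$
Let $\chi=x'/r'$, and now let $y=T/2x'$. Composing Taylor series, we obtain
$$\sum_k\epsilon^k\mathcal K_k(y,\Lambda)=\sum_k(\epsilon\chi)^kK_k(\chi y) \tag{19}$$
order by order in $\epsilon$. In either parity,
$$\mathcal K_0=P,\qquad \mathcal K_1=K_1+\Lambda yP',$$
$$\mathcal K_2=K_2+\Lambda(yK_1)'+(\Lambda^2-\Lambda-1)\,yP'+\tfrac12\Lambda^2y^2P''.$$

> **Result 1.** For every $\ell\ge2$ and both parities, Eqs. (14), (15), (18) and (19) give all the coefficients of the series (6). Each $\mathcal K_k$ is a finite linear combination of multiple polylogarithms of weight at most $k$, with coefficients in $\mathbb Q[\Lambda,y,1/y,1/(1-y)]$.

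## V. Convergence of the post-Minkowskian series

Throughout this section, $T>0$ and $\alpha>\rho/2$.

### A. Error bound

Suppose $2M<R(\alpha)$, and choose $\delta<1$ such that $\gamma\equiv2M/[\delta R(\alpha)]<1$. On the circle $|\sigma|=\delta R(\alpha)$, Eq. (11) holds for all $x\ge\alpha$, so Eq. (9) applies. Cauchy's estimate then gives
$$\left|G-\frac12\sum_{k=0}^N\left(\frac{2M}{x'}\right)^k\mathcal K_k\right|\le\frac12\left(1+C_\delta e^{C_\delta}\log\frac{x'}{\alpha}\right)\frac{\gamma^{N+1}}{1-\gamma}. \tag{20}$$
The constant $C_\delta$ is independent of $N$, $T$, $r'$ and $\rho$.

### B. Exact radius of convergence

We show that $K$ is unbounded in $|\sigma|<R(\alpha)$, so the radius cannot be larger. Take $x_0$ slightly below $\alpha$, write $\theta_0=\theta(x_0)$, and choose the complex mass
$$\sigma_0=-R(x_0)\,e^{i\theta_0}.$$
It lies inside the disc. We will let $x_0\uparrow\alpha$, and all constants below are uniform in this limit.

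As in Appendix A, put $r-\sigma_0=\rho e^{\zeta-1}$. By Eq. (10), the value $\zeta_0=1-\theta_0\cot\theta_0+i\theta_0$ solves Eq. (3) at $x=x_0$, and it corresponds to $r=0$. For $x>x_0$, write the root of Appendix A as $\zeta_0+\eta$. Then
$$x-x_0=-\sigma_0(e^\eta-1-\eta),\qquad r=-\sigma_0(e^\eta-1). \tag{21}$$

As $x\downarrow x_0$, $\eta$ stays in a compact subset of the strip $|\mathrm{Im}\,\eta|<2\pi$. The only zero of $e^\eta-1-\eta$ in that strip is $\eta=0$. This is clear for real $\eta$. A zero $a+ib$ with $b\ne0$ would need $e^a\sin b=b$, which forces $|b|<\pi$ and $a>0$. It would also need $1+a=b\cot b<1$, a contradiction.

Hence $\eta\to0$, and Eq. (21) gives
$$r^2=-2\sigma_0(x-x_0)\left[1+O\big((x-x_0)^{1/2}\big)\right].$$
Near $r=0$, the potentials are $V^o=3\sigma_0^2/r^4+O(r^{-3})$ and $V^e=-\sigma_0^2/r^4+O(r^{-3})$. Using Eq. (11) away from $x_0$, we find for all $x>x_0$
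$$V=\frac{\nu(\nu+1)}{(x-x_0)^2}+E,\qquad |E|\le\frac{C}{(x-x_0)^{3/2}},\qquad |V|\le\frac{C}{(x-x_0)^2}. \tag{22}$$
Here $\nu=1/2$ in the odd sector and $\nu=-1/2$ in the even sector.

We now apply Eqs. (8) and (9) with the origin of $x$ moved to $x_0$, and write $a'=\alpha'-x_0$. For $0\le z<1$,
$$P_\nu(1-2z)=\frac{\sin\pi\nu}{\pi}\log(1-z)+O(1).$$
On the integration domain, $1\ge1-z\ge\beta'/(a'+\beta')$. The integral in Eq. (8) is therefore bounded by a constant times
$$\int_0^\beta d\beta'\int_0^\infty\frac{da'}{(a'+\beta')^{3/2}}\left(1+\log\frac{a'+\beta'}{\beta'}\right)\left(1+\log\frac{a'+\beta'}{a'}\right).$$
The substitution $a'=s\beta'$ shows that this is a finite multiple of $\sqrt\beta$, independent of $x_0$. Only the first term of Eq. (8) grows, and
$$K(\alpha,\beta;\sigma_0)=\pm\frac1\pi\log(\alpha-x_0)+O(1)\qquad\text{as }x_0\uparrow\alpha . \tag{23}$$
Thus **the radius of convergence of the series (6) is exactly $R(\alpha)$**, for every $\ell$ and both parities.

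### C. Time window

Parametrize $0<\rho\le2M$ as
$$\rho=2M\,e^{\vartheta\cot\vartheta},\qquad \pi/2\le\vartheta<\pi .$$
By Eq. (10), $R(\alpha)>2M$ if and only if $\alpha>2M\vartheta/\sin\vartheta$. This threshold exceeds $\rho/2$, so the preceding analysis applies on both sides of it. Substituting $\alpha=r_*'-2M\vartheta\cot\vartheta-T/2$ turns it into a condition on $T$.

> **Result 2.** Let
> $$T_c=2r_*'-4M\,\vartheta\cot\frac\vartheta2 . \tag{24}$$
> For every $\ell\ge2$ and both parities, the series (6) at $\sigma=2M$ converges to the exact value $2G$ for $0<T<T_c$, with the error bound (20). It diverges for $\max(T_c,0)<T<2x'-\rho$.

The standard tortoise coordinate has $\vartheta=\pi/2$, which gives
$$T_c=2r_*'-2\pi M .$$
As $\rho\to0$ we have $\vartheta\to\pi$, and
$$2r_*'-T_c\sim\frac{2\pi^2M}{\log(2M/\rho)}\longrightarrow0 .$$
So for any source with $r_*'>0$ and any $T_1<2r_*'$, a single choice of $\rho$ makes the series converge uniformly and geometrically on $0<T\le T_1$. No choice gives $T_c\ge2r_*'$. The union of these windows is exactly the prompt window.

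## VI. Comparison with earlier models

For the odd quadrupole, with $\lambda=\log(1-y)$, Eq. (17) gives
$$K_1^o=5y^2-y+3(2y-1)\lambda-\frac{y}{2(1-y)}. \tag{25}$$
The last two terms are not polynomial, and they are of the same PM order as the first correction kept in Ref. [4]. A polynomial model therefore already misses part of the first order. This is consistent with the lack of improvement reported there.

The singular small-frequency terms of Refs. [4,7] can be recovered from our formulas by continuing them to $y\to-\infty$. This provides two independent checks.

First, $K_0^o,\dots,K_3^o$ grow as $y^2$, with coefficients $6$, $5$, $30/7$ and $15/4$. The corresponding term of $G$ is
$$\frac{T^2}{r'^2}\left[\frac34+\frac54\frac{M}{r'}+\frac{15}{7}\frac{M^2}{r'^2}+\frac{15}{4}\frac{M^3}{r'^3}\right].$$
This matches the coefficient $p_2$ in Appendix C of Ref. [4], up to its overall normalization.

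Second, in the same limit,
$$K_2^o=\tfrac32\lambda^2+\left(5y+\tfrac{141}{35}\right)\lambda+\text{polynomial}+o(1).$$
These logarithms, and the one in Eq. (25), agree up to a common sign with the expansion in $\mu$ of Eq. (2) of Ref. [7]. The full $K_2^o$ also contains $3\,\mathrm{Li}_2(y)$, which their truncated sum of logarithms and inverse powers does not reproduce exactly.

Finally, for $\rho=2M$, the quantity $2\alpha$ is the time remaining before the bounce. When it is large, Sec. V shows that the series converges at the rate $(2M/\alpha)\log(\alpha/2M)$. The accuracy of a truncation is thus governed by the remaining time, even for a very distant source.

## VII. Conclusions and future directions

We have expressed the Schwarzschild prompt response at $\mathcal I^+$ as a convergent PM series with closed-form coefficients, for all gravitational multipoles and both parities. The series sums to the full GF, so no spectral contribution is omitted. It applies even to sources inside the light ring, provided $r_*'>0$. Its windows of convergence fill the interval that precedes the convergence of the quasinormal-mode sum [2,3].

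Convergence becomes slow as $T\to T_c$ and as $\rho\to0$. We have not optimized the constant in Eq. (20), and we have made no numerical comparison. The number of terms needed in practice for a plunging particle therefore remains to be determined. The extension to Kerr, where the multipoles couple in the time domain, requires a replacement for the two-dimensional integral equation (5).

## Appendix A: Inverse tortoise coordinate for complex mass

The radius $R(x)$ is equivalent to the one found in Ref. [12] for the de Bruijn–Comtet series of the Lambert function. That work also uses a free parameter to change the domain of convergence. We give a direct proof because we need the location of the root and bounds on the potentials.

Put $w=r-\sigma=\rho e^{\zeta-1}$, with $\zeta=\xi+i\varphi$. Equation (3) becomes
$$g(\zeta)\equiv w-x+\sigma\zeta=0,\qquad g'(\zeta)=r .$$
Fix $x\ge\rho/2$ and $|\sigma|<R=R(x)$. Consider the half-strip $\xi>0$, $|\varphi|<\theta=\theta(x)$.

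**Existence and uniqueness of the root.** On the horizontal sides, the inequality $e^{s-1}\ge s$ gives
$$|w|=Re^{\xi-1+\theta\cot\theta}\ge R\xi+x\cos\theta .$$
Hence
$$|w-x|^2=(|w|-x\cos\theta)^2+x^2\sin^2\theta\ge R^2|\zeta|^2 .$$
On the vertical side, $|w-x|\ge x|\sin\varphi|\ge R|\varphi|$, and $w\ne x$ at $\varphi=0$. So $|w-x|>|\sigma\zeta|$ on the whole boundary, and also at large $\xi$.

The function $w-x$ has one simple zero in the half-strip, at $\zeta=1+\log(x/\rho)$. By Rouché's theorem, $g$ also has exactly one zero there, and it is simple. Thus $r\neq0$, and $r(x;\sigma)$ is holomorphic in $\sigma$ and analytic in $x$. For $\sigma>0$ this zero is the physical root, because $g$ increases on the real axis and $g(0)<0$.

**Absence of the Zerilli pole.** Suppose $r+q\sigma=0$. Then $w=-(1+q)\sigma$, and $g=0$ becomes
$$(1+q)x=w(1+q-\zeta).$$
If $\varphi\ne0$, multiply by $e^{-i\varphi}$ and take imaginary parts. This gives $|\sigma|=x\sin\varphi/\varphi>R$, a contradiction. If $\varphi=0$, the right side is at most $\rho e^{q-1}$. Since $q\le3/4$, this gives $x\le\rho e^{q-1}/(1+q)<\rho/2$, again a contradiction. Both potentials are therefore holomorphic in $|\sigma|<R(x)$.

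**Proof of Eq. (11).** The quantity $x^2V$ depends only on $x/\rho$ and $\sigma/\rho$. For bounded $x/\rho$, the bound follows by compactness.

For large $x/\rho$, choose $\delta'$ with $\delta<\delta'<1$. The disc $|w-x|\le\delta'x$ then corresponds to a subset of the half-strip. On its boundary $|\sigma\zeta|\le\delta x\,[1+o(1)]$, because $R\sim x/\log(x/\rho)$. By Rouché's theorem the root lies in this disc. Hence $|w|\ge(1-\delta')x$, while $\sigma/x\to0$, and Eq. (2) shows that $x^2V$ is bounded.

## Appendix B: Explicit post-Minkowskian expressions for $\ell=2$

Let $P=1-6y+6y^2$, $\lambda=\log(1-y)$ and
$$U=-\frac{523}{840}+\frac{69}{70}y-\frac{33}{140}y^2+\frac56y^3 .$$
The solutions of Eq. (13) through third order are
$$F_1=\frac12P\lambda+\frac y2-2y^2+\frac53y^3,$$
$$F_2=\frac14P\left[\lambda^2+\mathrm{Li}_2(y)\right]+U\lambda-\frac{733}{840}y+\frac{391}{210}y^2+\frac{37}{252}y^3+\frac5{14}y^4,$$
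$$\begin{aligned}
F_3={}&\frac1{12}P\lambda^3+\frac14F_1\,\mathrm{Li}_2(y)+\frac12U\lambda^2\\
&+\left(\frac1{72}-\frac{93}{140}y+\frac{153}{140}y^2+\frac27y^3+\frac5{28}y^4\right)\lambda\\
&+\frac{y}{72}-\frac{109}{315}y^2+\frac{259}{540}y^3+\frac{23}{224}y^4+\frac{y^5}{16}.
\end{aligned}$$
They can be verified by substitution, using $\mathrm{Li}_2'=-\lambda/y$ and
$$\mathcal Ly^n=n^2y^{n-1}+[6-n(n+1)]y^n,$$
$$\mathcal L(fh)=h\,\mathcal Lf+2y(1-y)f'h'+f\,[y(1-y)h']' .$$
Their Taylor series start with $\tfrac34y^2$, $-\tfrac5{64}y^4$ and $\tfrac7{768}y^6$, in agreement with $F_k=O(y^{2k})$. Equations (15), (18) and (19) then give both parities through third PM order.
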